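\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf SPURIOUS LOCAL MAXIMA IN}
\centerline{\large\bf SECOND ORDER SOURCE SEPARATION}

\begin{quotation}
\noindent{\it Abstract:}
Second order blind identification (SOBI), and the tests for the signal dimension built on it, are analysed at the global maximum of a joint diagonalization criterion but computed by local search. Whether this criterion can have a spurious local maximum when the matrices commute exactly is a question that goes back to the Jacobi algorithms of the 1990s. We show that it can. We construct commuting symmetric matrices whose criterion has a non-degenerate local maximum that separates no source. The Jacobi algorithm is trapped there from an open set of starting points, and the chi-squared test computed from its output rejects the true signal dimension with probability tending to one. The construction uses Kostant's cubic element of a Clifford algebra and needs many matrices. In the opposite direction, we prove that every local maximum is global for two commuting matrices of any size, and for the population criterion of JADE. With two lags, the dimension test is therefore valid at every local maximum.
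\end{quotation}

\section{Introduction}

A multivariate time series is much easier to model once it has been split into unrelated univariate series and the noise among them has been discarded. The second order source separation (SOS) model describes such a split. The observations are
\begin{equation}\label{eq:model}
\mathbf x_t=\Omega\,\mathbf z_t,\qquad t=1,\dots,T,
\end{equation}
where $\Omega$ is an unknown invertible $p\times p$ matrix and the components of $\mathbf z_t$ are mutually uncorrelated stationary series with mean zero and variance one. Of these sources, $d$ are signals and the other $p-d$ are white noise. The number $d$ is the \emph{signal dimension}.

The usual estimate of the sources is SOBI (Belouchrani et al., 1997). Choose $K$ lags, which we number $\tau=1,\dots,K$. Let $\hat S_0$ be the sample covariance matrix, $\hat R_\tau$ the symmetrized sample autocovariance matrix at the $\tau$th lag, and $\hat H_\tau=\hat S_0^{-1/2}\hat R_\tau\hat S_0^{-1/2}$. SOBI maximizes
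\begin{equation}\label{eq:sobi}
\hat g(U)=\sum_{\tau=1}^K\|\diag(U^\top\hat H_\tau U)\|^2
\end{equation}
over orthogonal matrices $U$, with $\|\cdot\|$ the Frobenius norm, and unmixes the data by $U^\top\hat S_0^{-1/2}$. The same criterion, with fourth order cumulant matrices in place of the $\hat H_\tau$, defines JADE (Cardoso and Souloumiac, 1993).

Inference on $d$ starts from this solution. Let $W$ consist of the $p-d$ columns $u$ of $U$ with the smallest values of $\sum_\tau(u^\top\hat H_\tau u)^2$, and put
\begin{equation}\label{eq:stat}
\hat t(U)=T\sum_{\tau=1}^K\|W^\top\hat H_\tau W\|^2 .
\end{equation}
Matilainen, Nordhausen and Virta (2018) calibrated statistics of this kind by the bootstrap. Virta and Nordhausen (2018) showed, for linear processes, that at the true dimension $\hat t(U)$ is asymptotically chi-squared with $K(p-d)(p-d+1)/2$ degrees of freedom. Their result, like the limit theory of Miettinen et al.\ (2016), is about the \emph{global} maximizer of \eqref{eq:sobi}. What is computed is the output of a local search, most often the Jacobi algorithm of Cardoso and Souloumiac (1996); see Illner et al.\ (2015) for other schemes.

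The theory thus rests on the belief that local search succeeds, at least in the limit $T\to\infty$, where the matrices commute. Bunse-Gerstner, Byers and Mehrmann (1993) proved local quadratic convergence of the Jacobi algorithm for commuting pairs and left its global convergence open. Kuleshov, Chaganty and Liang (2015) record the question as open and report that global optima are found reliably in experiments. Li, Usevich and Comon (2018) prove that suitable Jacobi-type algorithms converge to a stationary point, which need not be a diagonalizer. He and Kressner (2024) avoid the issue by diagonalizing a random linear combination of the matrices. We know of no earlier example of a spurious local maximum for commuting matrices, and of no earlier proof that two commuting matrices have none.

We supply both. The belief is false in general, and its failure invalidates the computed test for the signal dimension. It is true, in the sense that all local maxima are global, for two matrices and for JADE.

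The results are stated in Section~\ref{sec:main}. Section~\ref{sec:theory} gives the construction and the lemmas behind them, Section~\ref{sec:disc} lists what remains open, and all proofs are in Appendix~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

The \emph{profile} of the $j$th source is the vector $\rho_j\in\mathbb R^K$ of its autocorrelations at the chosen lags. Let $D_\tau$ be the diagonal matrix holding the $\tau$th coordinates of $\rho_1,\dots,\rho_p$. The population version of $\hat H_\tau$ is $OD_\tau O^\top$, where $O=(\Omega\Omega^\top)^{-1/2}\Omega$ is orthogonal. Absorbing $O$ into $U$, the population criterion becomes
\begin{equation}\label{eq:g}
g(U)=\sum_{\tau=1}^K\|\diag(U^\top D_\tau U)\|^2=\sum_{k=1}^p\Big\|\sum_{j=1}^pU_{jk}^2\,\rho_j\Big\|^2 .
\end{equation}
Every family of commuting real symmetric matrices leads to a criterion of this form, and the global maximizers are exactly the joint diagonalizers. An orthogonal transformation of $\mathbb R^K$ leaves $g$ unchanged, and a common translation of the profiles changes it by a constant.

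Our main result is that $g$ can have other local maxima.

\begin{proposition}\label{prop:1}
For every sufficiently large integer $m$, put $K=4^m-1$ and $M=K(K+1)/12$. There are an integer $p$, distinct profiles $\rho_1,\dots,\rho_p\in\{-1,1\}^K$ and an orthogonal $p\times p$ matrix $U_0$ such that
\begin{enumerate}
\item[(i)] $U_0$ is a stationary point of $g$ with negative definite Hessian;
\item[(ii)] each column of $U_0$ has exactly $M$ non-zero entries, all equal to $\pm M^{-1/2}$.
\end{enumerate}
\end{proposition}

At $U_0$, every estimated source is a mixture of $M$ true sources with equal weights. The maximum is non-degenerate, so it survives small changes of the profiles and of the matrices. In particular, it survives sampling error.

A \emph{Jacobi step} selects two columns of $U$ and rotates them by an angle in $[-\pi/4,\pi/4]$ that maximizes the criterion. The Jacobi algorithm repeats such steps. We allow the pairs to be selected in any order.

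\begin{corollary}\label{cor:1}
Fix a large $m$ as in Proposition~\ref{prop:1}.
\begin{enumerate}
\item[(i)] For the commuting matrices of that proposition, there is a non-empty open set of starting points from which the Jacobi algorithm stays bounded away from all joint diagonalizers.
\item[(ii)] There are independent Gaussian moving average sources with distinct profiles and $d=p-1$, a constant $c>0$ and a non-empty open set of matrices $\Omega$ with the following property. With probability tending to one, every iterate $U$ of the Jacobi algorithm for \eqref{eq:sobi}, started from the identity, satisfies
\[
\max_{j,k}\,(U^\top\hat S_0^{-1/2}\Omega)_{jk}^2\le 2/M\qquad\text{and}\qquad \hat t(U)\ge cT .
\]
\end{enumerate}
\end{corollary}

The model in (ii) meets all the assumptions of Virta and Nordhausen (2018), so the test based on the global maximizer has the nominal asymptotic level. The test that is computed has asymptotic level one.

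We next give conditions under which this cannot happen.

\begin{assumption}\label{as:geom}
Either (a) the profiles lie in a two-dimensional affine subspace of $\mathbb R^K$, or (b) the profiles are mutually orthogonal, with zero profiles allowed.
\end{assumption}

Condition (a) holds automatically for $K\le2$, whatever the number and the nature of the sources. It also holds for any $K$ if $d\le2$. Condition (b) covers JADE in the independent component model. There the profile of source $j$ is its excess kurtosis times $o_jo_j^\top$, where $o_j$ is the $j$th column of $O$.

We call $U$ a \emph{second order point} of a criterion if the gradient vanishes and the Hessian is negative semidefinite at $U$. Every local maximum is such a point.

\begin{proposition}\label{prop:2}
Under Assumption~\ref{as:geom}, every second order point of $g$ is a joint diagonalizer.
\end{proposition}

Case (a) also holds for Hermitian matrices and unitary $U$, and hence for the diagonalization of a normal matrix. In case (b) we have $g(U)=\sum_{j,k}\|\rho_j\|^2U_{jk}^4$. With equal weights this is the criterion studied by Zhai et al.\ (2020), who conjectured that it has no spurious local maxima. We recall a recent proof of that special case, based on a plane rotation determined by the largest entry of $U$, but are unable to give a reference. Our proof of (b) uses that idea, and we claim only its extension to unequal and zero weights.

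Proposition~\ref{prop:2} implies that the gradient flow of $g$ converges to a joint diagonalizer from almost every starting point. Indeed, bounded gradient trajectories of an analytic function converge ({\L}ojasiewicz, 1984), and the points whose orbits under a diffeomorphism converge to an unstable fixed point form a null set (Lee et al., 2019). The latter is applied to the time-one map of the flow.

For the statistical consequence we need a standard condition.

\begin{assumption}\label{as:stat}
Every signal has a non-zero profile, and the sample covariance and autocovariance matrices are root-$T$ consistent.
\end{assumption}

\begin{corollary}\label{cor:2}
Let Assumptions~\ref{as:geom} and~\ref{as:stat} hold, with $d<p$. If $\hat U$ is any sequence of second order points of $\hat g$ and $\hat U^*$ is a sequence of global maximizers, then $\hat t(\hat U)-\hat t(\hat U^*)\to0$ in probability.
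\end{corollary}

With two lags, the chi-squared limit therefore holds at every local maximum whenever it holds at the global one.

\section{Theoretical derivations}\label{sec:theory}

We begin with the idea of the construction. The profiles will be vertices of a cube, and $U_0$ will be a sparse orthogonal matrix in which each column uses only the profiles nearest to a given vertex. To second order, $g$ then loses when weight leaves the support of $U_0$ and gains when weight is redistributed within it. We choose a support so rigid that orthogonality forces the loss to exceed the gain. The signed adjacency matrix of the cube used by Huang (2019), which is a linear element of a Clifford algebra, is too flexible for this. We use the cubic element of Kostant (1999) instead.

Call the $K=4^m-1$ non-zero vectors of $\mathbb F_2^{2m}$ \emph{points}, and identify them with the lags. Let
\[
\omega(a,a')=\sum_{i=1}^m(a_{2i-1}a'_{2i}+a_{2i}a'_{2i-1})
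\]
be the standard symplectic form. A \emph{line} is a set $\{a,a',a+a'\}$ with $\omega(a,a')=1$. Each point lies on $\nu=4^{m-1}$ lines, so there are $M=K\nu/3$ lines. Two distinct lines share at most one point.

Sets of points are added by symmetric difference, and a \emph{word} is a sum of lines. Let $\mathcal C_0$ and $\mathcal C_1$ be the sets of words of even and odd cardinality. Both have the same size, which will be our $p$. For a real vector $b=(b_\ell)$ indexed by lines, put $(Nb)_a=\sum_{\ell\ni a}b_\ell$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(i)] Every odd word is a line or has at least five points.
\item[(ii)] $\|Nb\|^2\le3\nu\|b\|^2$, and $\|Nb\|^2\le(\nu+\sqrt\nu)\|b\|^2+(9/K)(\sum_\ell b_\ell)^2$.
\item[(iii)] Two distinct lines that meet span a three-dimensional subspace containing exactly four lines. These meet pairwise in six distinct points, and we call them a \emph{quadrilateral}. Each line $\ell$ belongs to $\nu-1$ quadrilaterals, and a point outside $\ell$ lies in at most one of them.
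\item[(iv)] If $\{\ell_1,\dots,\ell_4\}$ is a quadrilateral, the only pairs of lines with sum $\ell_1+\ell_2$ are $\{\ell_1,\ell_2\}$ and $\{\ell_3,\ell_4\}$. A pair of disjoint lines is determined by its sum.
\end{enumerate}
\end{lemma}

The signs of $U_0$ come from the Lie algebra $\mathfrak{su}(2^m)$. The Hermitian tensor products $\sigma_a$ of $m$ Pauli matrices are indexed by the points. They satisfy $\sigma_a\sigma_{a'}=(-1)^{\omega(a,a')}\sigma_{a'}\sigma_a$, and this product is proportional to $\sigma_{a+a'}$. The matrices $\mathrm i\sigma_a/2$ form an orthonormal basis for an invariant inner product. Their structure constants $f_{ijk}$ are therefore totally antisymmetric. They equal $\pm1$ when $\{i,j,k\}$ is a line and vanish otherwise.

Order the points. On the Euclidean space with basis $e_x$, indexed by all sets $x$ of points, define
\[
\gamma_ae_x=(-1)^{|\{a'\in x:\ a'\le a\}|}\,e_{x+\{a\}} .
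\]
The $\gamma_a$ are skew-symmetric, anticommute and have square $-I$. For a line $\ell=\{i,j,k\}$ put $\gamma_\ell=f_{ijk}\gamma_i\gamma_j\gamma_k$. For any other word $s$, let $\gamma_s$ be the ordered product of the $\gamma_a$, $a\in s$. Thus $\gamma_se_x=\pm e_{x+s}$. Define
\[
U_0=M^{-1/2}\sum_\ell\gamma_\ell ,
\]
regarded as a matrix with columns indexed by $\mathcal C_0$ and rows indexed by $\mathcal C_1$. The sources are indexed by $y\in\mathcal C_1$. Source $y$ has the profile $\xi(y)$, where $\xi_a(y)=-1$ for $a\in y$ and $\xi_a(y)=1$ otherwise.

\begin{lemma}\label{lem:orth}
The matrix $U_0$ is orthogonal, and $\gamma_{\ell_1}\gamma_{\ell_2}=-\gamma_{\ell_3}\gamma_{\ell_4}$ for every quadrilateral, in any labelling.
\end{lemma}

A tangent direction at $U_0$ is a matrix $\Delta=U_0X$ with $X$ skew-symmetric. It can be written uniquely as
\[
\Delta e_x=\sum_{s\in\mathcal C_1}b_s(x)\gamma_se_x,\qquad x\in\mathcal C_0 .
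\]
For a vector $b=(b_s)_{s\in\mathcal C_1}$, let $Nb$ refer to its coordinates on lines, and put
\[
E(b)=\sum_{s\in\mathcal C_1}(|s|-3)b_s^2,\qquad\lambda=1-6/K .
\]
The next lemma identifies the loss and the gain.

\begin{lemma}\label{lem:exp}
As $t\to0$,
\[
g(U_0e^{tX})=g(U_0)-4t^2\sum_{x\in\mathcal C_0}\Big\{\lambda E(b(x))-\frac4M\|Nb(x)\|^2\Big\}+O(t^3).
\]
\end{lemma}

We compare the two terms by Fourier analysis in $x$. Each character $\chi:\mathcal C_0\to\{-1,1\}$ has two extensions to the group of all words, which differ by a sign on the odd words. Fix an extension for which at least half of the lines are \emph{positive}, meaning $\chi(\ell)=1$. The other lines are \emph{negative}. We also write $\chi$ for the diagonal matrix with entries $\chi(x)$.

Call $b$ \emph{admissible} for $\chi$ if $\sum_sb_s\gamma_s\chi$ is a tangent direction. Define
\[
Q_4=\sum(b_{\ell_1}+b_{\ell_2}-b_{\ell_3}-b_{\ell_4})^2,\qquad Q_6=\sum(b_\ell-b_{\ell'})^2 .
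\]
The first sum runs over all splittings of a quadrilateral into two pairs $\{\ell_1,\ell_2\}$, $\{\ell_3,\ell_4\}$ with $\chi(\ell_1)=\chi(\ell_2)$. The second runs over all pairs of disjoint lines with $\ell$ positive and $\ell'$ negative. In the next two lemmas, $o(1)$ refers to $m\to\infty$ and is uniform in $\chi$ and $b$.

\begin{lemma}\label{lem:force}
If $b$ is admissible for $\chi$, its coordinates sum to zero both over the positive lines and over the negative lines. Moreover,
\[
Q_4\le\big(\tfrac14+o(1)\big)ME(b),\qquad Q_6\le\big(\tfrac16+o(1)\big)ME(b).
\]
\end{lemma}

\begin{lemma}\label{lem:rigid}
Let the coordinates of $b$ sum to zero both over the positive lines and over the negative lines. If there are no negative lines, then $\|Nb\|^2\le(\frac12+o(1))Q_4$. Otherwise,
\[
\|Nb\|^2\le(1+o(1))Q_6+o(1)Q_4 .
\]
In both cases, for large $m$, $Q_4=Q_6=0$ implies that $b_\ell=0$ for every line.
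\end{lemma}

Together these lemmas bound the gain by about two thirds of the loss, which gives Proposition~\ref{prop:1}.

For Proposition~\ref{prop:2} we return to arbitrary profiles. At an orthogonal matrix $U$, put
\[
A_\tau=U^\top D_\tau U,\qquad C_\tau=\diag(A_\tau),\qquad F_{\tau\sigma}=[A_\tau,C_\sigma],
\]
where $[A,B]=AB-BA$. The $F_{\tau\sigma}$ are skew-symmetric and will serve as directions of ascent.

\begin{lemma}\label{lem:hess}
The point $U$ is stationary if and only if $\sum_\tau F_{\tau\tau}=0$. For skew-symmetric $X$, the second derivative of $g(Ue^{tX})$ at $t=0$ is $2h(X)$, where
\begin{equation}\label{eq:h}
h(X)=\sum_\mu\|\diag[A_\mu,X]\|^2-\sum_\mu\langle[C_\mu,X],[A_\mu,X]\rangle .
\end{equation}
These two statements do not require the $D_\tau$ to commute. If they commute and $U$ is stationary, then
\begin{equation}\label{eq:cubic}
h(F_{\tau\sigma})=\sum_\mu\|\diag[A_\mu,F_{\tau\sigma}]\|^2+\sum_{\mu\ne\tau,\sigma}\langle F_{\tau\sigma},[F_{\tau\mu},F_{\mu\sigma}]\rangle .
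\end{equation}
\end{lemma}

For two lags and $\tau\ne\sigma$, the last sum in \eqref{eq:cubic} is empty. This is what distinguishes pairs from larger families.

\section{Discussion}\label{sec:disc}

Exact commutativity does not guarantee that local search solves the joint diagonalization problem. A limit theorem for SOBI, or for a test derived from it, applies to the computed estimate only under some further condition on the profiles or on the starting point. Assumption~\ref{as:geom} is one such condition, provided that the search reaches a second order point.

The counterexample settles the mathematical question, but it is no evidence of failure on data of ordinary size. The $\nu$ lines through a point are linearly independent, so $p\ge2^{\nu-1}$ is exponential in $K$. We have not determined the smallest number of matrices, or the smallest dimension, at which a spurious maximum occurs. The case of three matrices is open. Corollary~\ref{cor:1} shows that a uniformly random start fails with positive probability, but does not estimate that probability. Finally, for two matrices we obtain almost sure convergence of the gradient flow, not of the Jacobi iteration itself, whose steps are not invertible maps.

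\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
(i) The points of any word sum to zero in $\mathbb F_2^{2m}$. Hence no word has one point, and a word with three points has the form $\{a,a',a+a'\}$. Let $\phi(a)=\sum_ia_{2i-1}a_{2i}$. The sum of $1+\phi$ over such a triple is $1+\omega(a,a')$. It vanishes on lines, hence on all words, so the triple is a line.

(ii) We have $NN^\top=\nu I+(J-H)/2$, where $J$ is the matrix of ones and $H_{aa'}=(-1)^{\omega(a,a')}$. The constant vector is an eigenvector with eigenvalue $3\nu$. Since $H$ is a submatrix of a Hadamard matrix of order $4\nu$, its operator norm is at most $2\sqrt\nu$. All other eigenvalues of $NN^\top$ are therefore at most $\nu+\sqrt\nu$. The same holds for $N^\top N$, whose leading eigenvector is also constant. The constant part of $b$ contributes $3\nu(\sum b_\ell)^2/M=9(\sum b_\ell)^2/K$ to $\|Nb\|^2$.

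(iii) On the three-dimensional span, $\omega$ has a one-dimensional radical. The lines in the span correspond to the four two-dimensional subspaces avoiding the radical. Any two of them meet, and each of the six points outside the radical lies on exactly two. A line meets $3(\nu-1)$ others, three in each of its quadrilaterals. A line and a point outside it determine the span.

(iv) By (iii), the four lines of a quadrilateral sum to the empty set. Any two lines with sum $\ell_1+\ell_2$ contain two points of that set each, so they belong to the same quadrilateral. Within it, only the two stated pairs have this sum. Finally, a line contained in a union of two disjoint lines shares two points with one of them and so equals it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orth}]
Each $\gamma_\ell$ is symmetric and has square $I$. The matrices of disjoint lines anticommute, and those of lines that meet commute. Hence
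\[
\Big(\sum_\ell\gamma_\ell\Big)^2=MI+2\sum\gamma_\ell\gamma_{\ell'},
\]
where the last sum is over unordered pairs of distinct lines that meet. For $\ell=\{a,i,j\}$ and $\ell'=\{a,k,l\}$ we have $\gamma_\ell\gamma_{\ell'}=-f_{aij}f_{akl}\gamma_i\gamma_j\gamma_k\gamma_l$. The total coefficient of $\gamma_i\gamma_j\gamma_k\gamma_l$ in that sum is therefore
\[
-\sum_a(f_{aij}f_{akl}+f_{aik}f_{alj}+f_{ail}f_{ajk}),
\]
which vanishes by the Jacobi identity. This is Kostant's observation that the cubic element has a scalar square, and it gives $U_0^\top U_0=I$. By Lemma~\ref{lem:geom}(iv), exactly two pairs contribute to the word $\ell_1+\ell_2$, so their contributions cancel.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
A fraction $\nu/M=3/K$ of the lines contains a given point. Hence
\begin{equation}\label{eq:centres}
\sum_y(U_0)_{yx}^2\,\xi(y)=\lambda\,\xi(x).
\end{equation}
For an orthogonal $U$, put $\delta_s(x)=U_{x+s,x}^2-(U_0)_{x+s,x}^2$, so that $\sum_s\delta_s(x)=0$. We have $\langle\xi(x),\xi(x+s)\rangle=K-2|s|$, and $\xi_a(x+s)$ differs from $\xi_a(x)$ exactly when $a\in s$. Expanding the squares in \eqref{eq:g} gives the exact identity
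\[
g(U)-g(U_0)=-4\lambda\sum_{x,s}(|s|-3)\delta_s(x)+4\sum_{x,a}\Big(\sum_{s\ni a}\delta_s(x)\Big)^2 .
\]
Now take $U=U_0e^{tX}$. If $s$ is a line, it does not contribute to the first sum, and $\delta_s(x)=2tM^{-1/2}b_s(x)+O(t^2)$. Otherwise $\delta_s(x)=t^2b_s(x)^2+O(t^3)$. Substitution gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:force}]
Let $\Delta=\sum_sb_s\gamma_s\chi$. Both $U_0^\top\Delta$ and $\Delta U_0^\top$ are skew-symmetric. Their diagonals vanish, which gives $\sum_\ell b_\ell=0$ and $\sum_\ell\chi(\ell)b_\ell=0$. This is the first claim.

In the rest of this proof we divide the trace inner product by $p$, so that the matrices $\gamma_s\chi$ are orthonormal. Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ contains the terms indexed by lines. Let $R$ be the symmetric part of $U_0^\top\Delta'$. By admissibility, $-R$ is the symmetric part of $U_0^\top\Delta''$. Since $\chi\gamma_s=\chi(s)\gamma_s\chi$,
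\[
R=\frac1{2\sqrt M}\sum_{\ell,\ell'}b_\ell\,\big\{\gamma_{\ell'}\gamma_\ell+\chi(\ell)\chi(\ell')\gamma_\ell\gamma_{\ell'}\big\}\chi .
\]
For $k=4,6$, let $R_k$ be the part of $R$ indexed by words of size $k$. It is symmetric, because transposition sends $\gamma_s\chi$ to $\pm\gamma_s\chi$ for even $s$.

A pair of lines that meet contributes $M^{-1/2}(b_\ell+b_{\ell'})\gamma_\ell\gamma_{\ell'}\chi$ if their signs agree, and nothing otherwise. A pair of disjoint lines contributes $M^{-1/2}(b_\ell-b_{\ell'})\gamma_{\ell'}\gamma_\ell\chi$ if their signs differ, and nothing otherwise. Lemmas~\ref{lem:geom}(iv) and~\ref{lem:orth} thus give $\|R_k\|^2=Q_k/M$. Also,
\begin{equation}\label{eq:dual}
\|R_k\|^2=\langle R_k,R\rangle=-\langle U_0R_k,\Delta''\rangle .
\end{equation}
The words occurring in $U_0R_k$ have size $k+3$, $k+1$, $k-1$ or $k-3$. We bound their contributions to \eqref{eq:dual} in turn.

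Words of size $k-3\le3$ do not occur in $\Delta''$. The part of $U_0R_k$ of size $k+3$ has norm at most $\|R_k\|$, as $U_0$ is orthogonal. The corresponding part of $\Delta''$ has squared norm at most $E(b)/k$.

The coefficients of size $k\pm1$ are obtained from those of $R_k$ through matrices with entries $0$ and $\pm M^{-1/2}$. A word of size $k$ leads to at most $k\nu$ words of size $k+1$. Each of those arises from at most $\binom{k+1}2$ words of size $k$, because two points determine a line. For size $k-1$ the corresponding counts are $\binom k2$ and $(k-1)\nu$. By the Schur test, both matrices have squared operator norm $O(\nu/M)=O(1/K)$. Finally, $\|\Delta''\|^2\le E(b)/2$ by Lemma~\ref{lem:geom}(i).

Inserting these bounds in \eqref{eq:dual} yields $\|R_k\|\le\{k^{-1/2}+O(K^{-1/2})\}E(b)^{1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Here $b$ denotes the vector of coordinates on lines. Suppose first that all lines are positive. The three splittings of a quadrilateral contribute $3\sum_ib_{\ell_i}^2-\sum_{i\ne j}b_{\ell_i}b_{\ell_j}$ to $Q_4$. By Lemma~\ref{lem:geom}(iii),
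\[
Q_4=3(\nu-1)\|b\|^2-(\|Nb\|^2-3\|b\|^2)=3\nu\|b\|^2-\|Nb\|^2 .
\]
Lemma~\ref{lem:geom}(ii) gives $\|Nb\|^2\le(\nu+\sqrt\nu)\|b\|^2$. Hence $Q_4\ge(2\nu-\sqrt\nu)\|b\|^2$, and both claims follow.

Suppose now that a negative line exists.

\medskip\noindent\textbf{1. Counting disjoint lines.}
Every quadrilateral contains an even number of negative lines. Each of the $\nu-1$ quadrilaterals through a negative line $\ell'$ therefore contains another one, and there are at least $\nu$ negative lines. If a positive line $\ell$ is disjoint from $\ell'$, at most three of these quadrilaterals contain a point of $\ell$. In that case $\ell$ is disjoint from at least $\nu-3$ negative lines.

Call a positive line \emph{exceptional} if it meets all negative lines. For large $m$ there is at most one. Indeed, if $\ell$ is exceptional, the quadrilaterals through $\ell$ divide the negative lines into at least $\nu/2$ pairs, and the two lines of a pair pass through different points of $\ell$. So two points of $\ell$ each lie on at least $\nu/6>3$ negative lines. A line that meets more than three lines through a point must contain that point. Every exceptional line thus contains both points and equals $\ell$.

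Lastly, each negative line is disjoint from at least $M/2-3\nu\ge\nu^2/2$ positive lines, for large $m$.

\medskip\noindent\textbf{2. The inequality.}
Write $b=u+v+w$, with $u$ supported on the non-exceptional positive lines, $v$ on the negative lines and $w$ on the exceptional line. Let $\beta$ be the value of $b$ on the exceptional line, with $\beta=0$ if there is none. Put
\[
Z^2=\nu\|u\|^2+\tfrac12\nu^2\|v\|^2 .
\]
Each quadrilateral through the exceptional line contributes at least one square to $Q_4$. That square involves $\pm\beta$ and three other coordinates, and these coordinates are different for different quadrilaterals. Therefore
\begin{equation}\label{eq:beta}
(\nu-1)\beta^2\le2Q_4+6(\|u\|^2+\|v\|^2),\qquad\text{so that}\qquad\beta^2\le o(1)(Q_4+Z^2).
\end{equation}
The coordinates of $u$ sum to $-\beta$, and $\|Nw\|^2=3\beta^2$. Lemma~\ref{lem:geom}(ii) and \eqref{eq:beta} give
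\begin{equation}\label{eq:N}
\|N(u+w)\|\le(1+o(1))Z+o(1)Q_4^{1/2},\qquad\|Nv\|\le o(1)Z .
\end{equation}
Next expand $Q_6$. The products $b_\ell b_{\ell'}$, with $\ell$ positive and $\ell'$ negative, sum to zero over all such pairs. Over the pairs that meet, they sum to $\langle N(u+w),Nv\rangle$. By Step 1 and \eqref{eq:N},
\[
Q_6\ge(\nu-3)\|u\|^2+\tfrac12\nu^2\|v\|^2+2\langle N(u+w),Nv\rangle\ge(1-o(1))Z^2-o(1)Q_4 .
\]
Thus $Z^2\le(1+o(1))Q_6+o(1)Q_4$, and \eqref{eq:N} gives the bound on $\|Nb\|^2$. If $Q_4=Q_6=0$, then $Z=0$, and $\beta=0$ by \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hess}]
We have
\[
e^{-tX}A_\mu e^{tX}=A_\mu+t[A_\mu,X]+\tfrac12t^2[[A_\mu,X],X]+O(t^3).
\]
The map $[A,\cdot\,]$ is self-adjoint for symmetric $A$. The first derivative of $g$ is therefore $2\langle\sum_\mu F_{\mu\mu},X\rangle$. Formula \eqref{eq:h} follows from $\langle C_\mu,[[A_\mu,X],X]\rangle=-\langle[C_\mu,X],[A_\mu,X]\rangle$.

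The last sum in \eqref{eq:h} equals $\langle X,LX\rangle$, where $LX=\sum_\mu[C_\mu,[A_\mu,X]]$. The $A_\mu$ commute with each other, and so do the $C_\mu$. Hence $[A_\mu,F_{\tau\sigma}]=[A_\tau,F_{\mu\sigma}]$ and $[C_\mu,F_{\mu\sigma}]=[C_\sigma,F_{\mu\mu}]$. By the Jacobi identity and stationarity,
\[
LF_{\tau\sigma}=\sum_\mu[C_\mu,[A_\tau,F_{\mu\sigma}]]
=-\sum_\mu[F_{\tau\mu},F_{\mu\sigma}]+\Big[A_\tau,\Big[C_\sigma,\sum_\mu F_{\mu\mu}\Big]\Big]
=-\sum_\mu[F_{\tau\mu},F_{\mu\sigma}] .
\]
A skew-symmetric $Y$ is orthogonal to every commutator $[Y,Y']$. The terms $\mu=\tau$ and $\mu=\sigma$ thus drop out of $\langle F_{\tau\sigma},LF_{\tau\sigma}\rangle$, proving \eqref{eq:cubic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Part (ii) holds by construction, and $U_0$ is stationary by Lemma~\ref{lem:exp}. Let $\Delta\ne0$ be a tangent direction, and expand $b_s(x)=\sum_\chi b_s^\chi\chi(x)$ in the characters of $\mathcal C_0$.

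The matrices $\gamma_s\chi$, with $s\in\mathcal C_0$ and $\chi$ such a character, form an orthogonal basis of the matrices indexed by $\mathcal C_0$. Neither left multiplication by $U_0^\top$ nor transposition mixes terms with different $\chi$. Hence each $b^\chi$ is admissible. By Parseval's identity, the sum in Lemma~\ref{lem:exp} equals
\[
p\sum_\chi\Big\{\lambda E(b^\chi)-\frac4M\|Nb^\chi\|^2\Big\}.
\]
Lemmas~\ref{lem:force} and~\ref{lem:rigid} give $4\|Nb^\chi\|^2/M\le(\frac23+o(1))E(b^\chi)$, uniformly in $\chi$. Since $\lambda\to1$, the display is at least $(p/4)\sum_\chi E(b^\chi)$ for large $m$.

If $E(b^\chi)=0$, then $b^\chi$ vanishes off the lines by Lemma~\ref{lem:geom}(i). It also vanishes on the lines, by Lemmas~\ref{lem:force} and~\ref{lem:rigid}. As $\Delta\ne0$, the display is strictly positive, and the Hessian is negative definite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
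Let $\tilde g$ be the criterion for symmetric matrices close to the $D_\tau$. When two columns are rotated by an angle $\theta$, it takes the form $\alpha_0+\alpha_1\cos4\theta+\alpha_2\sin4\theta$, with coefficients continuous in $U$ and in the matrices. At $U_0$ and the $D_\tau$, Proposition~\ref{prop:1} gives $\alpha_2=0$ and $\alpha_1>0$ for every pair of columns. The optimal angle is therefore continuous near this point, and zero at it.

Take a closed ball $B$ around $U_0$, as small as we like, on which $U_0$ is the only maximizer of $g$. Take a smaller open ball $B'$ such that, for matrices close enough to the $D_\tau$, every Jacobi step from $B'$ ends in $B$. Put
\[
\kappa=g(U_0)-\max_{B\setminus B'}g>0,\qquad\mathcal N=\{U\in B':g(U)>g(U_0)-\kappa/2\}.
\]
Jacobi steps do not decrease $\tilde g$. If $\sup|\tilde g-g|<\kappa/4$ and the start is in $\mathcal N$, all iterates therefore satisfy $g>g(U_0)-\kappa$. By induction they remain in $B'$. Taking $\tilde g=g$ proves (i).

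For (ii), fix $y_0\in\mathcal C_1$, put $\varepsilon=1/(8K)$ and use the profiles $\varepsilon\{\xi(y)-\xi(y_0)\}$ at the lags $1,\dots,K$. This changes $g$ only by a positive factor and a constant. For each of these profiles $\rho$, the function $1+2\sum_\tau\rho_\tau\cos\tau\theta$ is at least $1/2$. By the Fej\'er--Riesz theorem, $\rho$ is the profile of a Gaussian moving average of order at most $K$. Source $y_0$ is white noise, and all the others have non-zero profiles.

In the coordinates $O^\top U$, the algorithm starts from $O^\top$ and works with the matrices $O^\top\hat H_\tau O$, which converge in probability to the $D_\tau$. The set of $\Omega$ with $O^\top\in\mathcal N$ is open and contains $U_0^\top$. For such $\Omega$, with probability tending to one, all iterates satisfy $O^\top U\in B'$.

Since $\hat S_0^{-1/2}\Omega\to O$ in probability, the first inequality follows from Proposition~\ref{prop:1}(ii) when $B$ is small. By \eqref{eq:centres}, the autocorrelation vectors of the estimated sources at $U_0$ are $\varepsilon\{\lambda\xi(x)-\xi(y_0)\}$. None is zero, because $0<\lambda<1$. Their sample versions stay bounded away from zero on a small $B$, which gives the second inequality.
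\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
Let $U$ be a second order point, so that $h\le0$. Write $a_{kl}\in\mathbb R^K$ for the vector of $(k,l)$ entries of the $A_\tau$, and $c_k=a_{kk}$.

\medskip\noindent\textbf{Case (a).}
After translating and rotating the profiles, we may take $K=2$. By \eqref{eq:cubic}, $h(F_{12})\le0$ forces $\diag[A_1,F_{12}]=0$. As $C_2$ is diagonal,
\[
\|F_{12}\|^2=\langle[A_1,C_2],F_{12}\rangle=\langle C_2,[A_1,F_{12}]\rangle=0 .
\]
In the same way $F_{21}=0$. The pair $(D_1\pm D_2)/\sqrt2$ has the same criterion, and the argument applied to it gives $[A_1+A_2,C_1-C_2]=0$. Hence $F_{11}=F_{22}$, and both vanish by stationarity.

Thus every $A_\tau$ commutes with every $C_\sigma$. If $a_{kl}\ne0$ for some $k\ne l$, it follows that $c_k=c_l$. Then $X=e_ke_l^\top-e_le_k^\top$ commutes with the $C_\sigma$, and $h(X)=8\|a_{kl}\|^2>0$, a contradiction. So the $A_\tau$ are diagonal.

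For Hermitian matrices, use skew-Hermitian $X$ and the real part of the trace inner product. In the last step take $X=\zeta e_ke_l^\top-\bar\zeta e_le_k^\top$, with $\zeta$ a non-zero coordinate of $a_{kl}$.

\medskip\noindent\textbf{Case (b).}
Put $w_{jk}=U_{jk}^2$, $\kappa_j=\|\rho_j\|^2$ and $\bar c_j=\sum_lw_{jl}c_l$. Fix $j$ and $k$. Let $v$ be the $j$th row of $U$, written as a column, and let $X=e_kv^\top-ve_k^\top$. Put $\tilde A_\tau=A_\tau-(\rho_j)_\tau I$ and $\tilde C_\tau=C_\tau-(c_k)_\tau I$. Then $\tilde A_\tau v=0$ and $\tilde C_\tau e_k=0$, so
\[
[A_\tau,X]=\tilde A_\tau e_kv^\top+ve_k^\top\tilde A_\tau,\qquad[C_\tau,X]=-\tilde C_\tau ve_k^\top-e_kv^\top\tilde C_\tau .
\]
By stationarity, $\sum_\tau v^\top\tilde C_\tau\tilde A_\tau e_k=\sum_\tau v^\top\tilde A_\tau\tilde C_\tau e_k=0$. With $\delta_{lk}$ the Kronecker delta, \eqref{eq:h} becomes
\[
\tfrac12h(X)=2\sum_lw_{jl}\|a_{lk}-\delta_{lk}\rho_j\|^2-\langle c_k-\bar c_j,\,c_k-\rho_j\rangle .
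\]
Orthogonality of the profiles gives $\|a_{lk}\|^2=\langle c_l,c_k\rangle$ and $\langle c_l,\rho_j\rangle=\kappa_jw_{jl}$. Writing $w=w_{jk}$, we obtain
\begin{equation}\label{eq:pivot}
\tfrac12h(X)=3\langle\bar c_j,c_k\rangle+\kappa_j(3w-4w^2)-\sum_i\kappa_iw_{ik}^2-\kappa_j\sum_lw_{jl}^2 .
\end{equation}

Suppose that $U$ is not a joint diagonalizer. Choose $(j,k)$ to maximize $\kappa_jw_{jk}$ among the entries with $w_{jk}<1$. The maximum is positive, so $\kappa_j>0$ and $0<w<1$. All entries of row $j$ and column $k$ are below one. Hence the number $\alpha$ defined by $\kappa_j\alpha=\sum_i\kappa_iw_{ik}^2+\kappa_j\sum_lw_{jl}^2$ lies in $[2w^2,2w]$.

In $\langle\bar c_j,c_k\rangle=\sum_{i,l}\kappa_iw_{jl}w_{il}w_{ik}$, the terms with $i=j$ or $l=k$ sum to $\kappa_j(w\alpha-w^3)$, and the others are non-negative. By \eqref{eq:pivot},
\[
\frac{h(X)}{2\kappa_j}\ge(3w-1)\alpha+3w-4w^2-3w^3 .
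\]
The right side is affine in $\alpha$. It equals $3w(1-w)^2$ at $\alpha=2w^2$ and $w(1-w)(1+3w)$ at $\alpha=2w$. Both values are positive, contradicting $h\le0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Changing $\Omega$ only conjugates all the $\hat H_\tau$ by one orthogonal matrix, so we may take $\Omega=I$. Then $\hat H_\tau=D_\tau+O_p(T^{-1/2})$.

By Lemma~\ref{lem:hess}, the conditions defining a second order point are closed in $U$ and the matrices jointly. Compactness and Proposition~\ref{prop:2} show that the distance from $\hat U$ to the set of joint diagonalizers tends to zero in probability. Group the sources by equal profiles. After a permutation of the columns,
\[
\eta=\max\{|\hat U_{jk}|:\rho_j\ne\rho_k\}\to_p0,\qquad\hat c_k\to_p\rho_k ,
\]
where $\hat a_{kl}$ is the vector of $(k,l)$ entries of the matrices $\hat U^\top\hat H_\tau\hat U$ and $\hat c_k=\hat a_{kk}$. If there is only one group, we set $\eta=0$.

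For $\rho_k\ne\rho_l$, let $Y_{kl}=\sum_{j:\rho_j=\rho_k}\hat U_{jk}\hat U_{jl}$. Since $\sum_j\hat U_{jk}\hat U_{jl}=0$,
\[
\hat a_{kl}=\sum_j\hat U_{jk}\hat U_{jl}(\rho_j-\rho_l)+O_p(T^{-1/2})=(\rho_k-\rho_l)Y_{kl}+O_p(\eta^2+T^{-1/2}).
\]
Stationarity says that $\langle\hat a_{kl},\hat c_k-\hat c_l\rangle=0$, so $Y_{kl}=O_p(\eta^2+T^{-1/2})$. For two groups $G\ne G'$, the $Y_{kl}$ form the matrix $\hat U_{GG}^\top\hat U_{GG'}$, and $\hat U_{GG}^\top\hat U_{GG}=I+O(\eta^2)$. Hence $\eta=O_p(\eta^2+T^{-1/2})$, that is, $\eta=O_p(T^{-1/2})$.

By Assumption~\ref{as:stat}, with probability tending to one, $W$ in \eqref{eq:stat} consists of the columns in the group with profile zero. Denoting the block of this group by the subscript $00$, we get
\[
W^\top\hat H_\tau W=\hat U_{00}^\top\hat H_{\tau,00}\hat U_{00}+O_p(1/T),\qquad\hat U_{00}\hat U_{00}^\top=I+O_p(1/T).
\]
Therefore $\hat t(\hat U)=T\sum_\tau\|\hat H_{\tau,00}\|^2+o_p(1)$. The same expansion holds for $\hat U^*$, which is also a sequence of second order points.
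\end{proof}

\section*{References}
\begin{description}\small
\item Belouchrani, A., Abed-Meraim, K., Cardoso, J.-F. and Moulines, E. (1997). A blind source separation technique using second-order statistics. \emph{IEEE Trans. Signal Process.} 45, 434--444.
\item Bunse-Gerstner, A., Byers, R. and Mehrmann, V. (1993). Numerical methods for simultaneous diagonalization. \emph{SIAM J. Matrix Anal. Appl.} 14, 927--949.
\item Cardoso, J.-F. and Souloumiac, A. (1993). Blind beamforming for non-Gaussian signals. \emph{IEE Proc. F} 140, 362--370.
\item Cardoso, J.-F. and Souloumiac, A. (1996). Jacobi angles for simultaneous diagonalization. \emph{SIAM J. Matrix Anal. Appl.} 17, 161--164.
\item He, H. and Kressner, D. (2024). Randomized joint diagonalization of symmetric matrices. \emph{SIAM J. Matrix Anal. Appl.} 45, 661--684.
\item Huang, H. (2019). Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Ann. of Math.} 190, 949--955.
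\item Illner, K., Miettinen, J., Fuchs, C., Taskinen, S., Nordhausen, K., Oja, H. and Theis, F. J. (2015). Model selection using limiting distributions of second-order blind source separation algorithms. \emph{Signal Process.} 113, 95--103.
\item Kostant, B. (1999). A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups. \emph{Duke Math. J.} 100, 447--501.
\item Kuleshov, V., Chaganty, A. T. and Liang, P. (2015). Tensor factorization via matrix factorization. In \emph{Proc. AISTATS}, 507--516.
\item Lee, J. D., Panageas, I., Piliouras, G., Simchowitz, M., Jordan, M. I. and Recht, B. (2019). First-order methods almost always avoid strict saddle points. \emph{Math. Program.} 176, 311--337.
\item Li, J., Usevich, K. and Comon, P. (2018). Globally convergent Jacobi-type algorithms for simultaneous orthogonal symmetric tensor diagonalization. \emph{SIAM J. Matrix Anal. Appl.} 39, 1--22.
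\item {\L}ojasiewicz, S. (1984). Sur les trajectoires du gradient d'une fonction analytique. In \emph{Seminari di Geometria 1982--1983}, Universit\`a di Bologna, 115--117.
\item Matilainen, M., Nordhausen, K. and Virta, J. (2018). On the number of signals in multivariate time series. In \emph{Latent Variable Analysis and Signal Separation}, 248--258.
\item Miettinen, J., Illner, K., Nordhausen, K., Oja, H., Taskinen, S. and Theis, F. J. (2016). Separation of uncorrelated stationary time series using autocovariance matrices. \emph{J. Time Series Anal.} 37, 337--354.
\item Virta, J. and Nordhausen, K. (2018). Determining the signal dimension in second order source separation. arXiv:1808.10669.
\item Zhai, Y., Yang, Z., Liao, Z., Wright, J. and Ma, Y. (2020). Complete dictionary learning via $\ell^4$-norm maximization over the orthogonal group. \emph{J. Mach. Learn. Res.} 21(165), 1--68.
\end{description}

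\end{document}
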